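\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\title{A short proof of the Gumbel limit for the maximum interpoint
distance in a spherically symmetric sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diameter of a random sample is the multivariate analogue of its range.
Jammalamadaka and Janson showed that it has a Gumbel limit for a large class
of spherically symmetric distributions. We give a short, elementary proof of
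their theorem, with the same hypothesis and the same constants. Once the
vectors are ranked by length and the lengths are held fixed, the result comes
down to Bonferroni's inequalities and one double integral. Neither a
truncation nor a general Poisson approximation theorem is needed.
\end{abstract}

\section{Introduction and main results}\label{Sintro}

Let $X,X_1,X_2,\ldots$ be independent random points in $\mathbb R^d$, $d\ge2$,
whose common law is spherically symmetric. This note concerns the Euclidean
diameter of the first $n$ points,
\begin{equation}\label{MM}
M_n^{(2)}:=\max_{1\le i<j\le n}|X_i-X_j|.
\end{equation}
Limit laws for $M_n^{(2)}$ were found by Matthews and Rukhin \cite{MR} (normal
samples), Henze and Klein \cite{HK} (Kotz samples) and Mayer and Molchanov
\cite{MM} (samples in a ball). Jammalamadaka and Janson \cite{JJ} proved a
general Gumbel limit theorem which contains the first two of these results.
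Later work includes Demichel, Fermin and Soulier \cite{DFS} (elliptical
distributions and other norms), Henze and Jammalamadaka \cite{HJ} (samples in
an ellipsoid) and Henze and Klatt \cite{HKl} (comparison with the smallest
enclosing ball).

Our purpose is to simplify the proof of the theorem in \cite{JJ}. That proof,
like those in \cite{MR} and \cite{HK}, counts the pairs whose distance exceeds
a high level. The mean of this count typically diverges, so the lengths $|X_i|$
are first truncated. A first and a second moment of the truncated count are
then estimated, by repeated integration against the law of $|X|$, and the
Poisson limit theorem of Silverman and Brown \cite{SB} is applied.

We count the same pairs, but we never compute a moment over the lengths.
Instead we rank the lengths and condition on them. The law of large numbers
tells us where they lie, and only the directions remain random. By symmetry,
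two different pairs are now independent \emph{even if they share a point}. This
disposes of both the truncation and the second moment estimate, and the Poisson
approximation takes a few lines.

\subsection{Notation}
Limits are taken as $n\to\infty$ unless another variable is named, and
$x_n\sim y_n$ stands for $x_n/y_n\to1$. We write $\dto$ for convergence in
distribution and $\operatorname{Po}(\mu)$ for the Poisson law with mean $\mu$.
Further, $x_+:=\max(x,0)$ and $\log_+^kx:=((\log x)_+)^k$, and $0^0:=1$.

\subsection{Main results}
The result is Theorem~1.1 of \cite{JJ}. It is proved in Section~\ref{Spf},
together with the Poisson limit that lies behind it (Theorem~\ref{T2}).

\begin{theorem}[Jammalamadaka and Janson \cite{JJ}]\label{T1}
Let $d\ge2$, and let $X,X_1,X_2,\ldots$ be i.i.d.\ and spherically symmetric in
$\mathbb R^d$. Assume that there are $a_n,b_n>0$ with $b_n/a_n\to0$ such that
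\begin{equation}\label{a}
n\,\PP\bigl(|X|>a_n+t_nb_n\bigr)\sim e^{-t_n}
\qquad\text{whenever}\quad |t_n|\le\frac{d-1}2\log\frac{a_n}{b_n}.
\end{equation}
Then, with $c_d:=(d-1)2^{d-4}\Gamma(d/2)/\sqrt\pi$,
\begin{equation}\label{t1}
\frac{M_n^{(2)}-2a_n}{b_n}+\frac{d-1}2\log\frac{a_n}{b_n}
-\log\log\frac{a_n}{b_n}-\log c_d\dto V,
\end{equation}
where $\PP(V\le x)=\exp(-e^{-x})$ for $x\in\mathbb R$.
\end{theorem}

\begin{remark}\label{Runif}
Since $t_n$ may be chosen to give nearly the worst relative error for each $n$,
the estimate \eqref{a} is uniform in the stated range.
\end{remark}

\begin{remark}\label{Ridea}
The following picture may help in reading the proof. Put $k=(d-1)/2$. The $i$th
longest vector has length about $a_n-b_n\log i$. Hence the vectors of ranks $i$
and $j$ can be more than $2a_n-b_n\log N$ apart only if, roughly, $ij<N$, and
for a typical such pair this has probability of order $(b_n/a_n)^k$. As in
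Dirichlet's divisor problem, there are about $\frac12N\log N$ pairs $i<j$ with
$ij<N$. The critical $N$ is thus the one for which $N\log N$ is of order
$(a_n/b_n)^k$, and this explains both logarithmic terms in \eqref{t1}.
\end{remark}

\begin{remark}\label{Rcredit}
The ingredients are known; what is offered here is their combination. The level
in \eqref{par} and the spherical cap computation leading to \eqref{pij} are
those of \cite{JJ}, Section~3, and we repeat the computation in full.
Representing order statistics by sums of exponential variables, in order to
apply the strong law, is classical; see, for example, LePage, Woodroofe and
Zinn \cite{LWZ}. Pairwise independence of the angles between uniform directions
is used by Cai, Fan and Jiang \cite{CFJ}, among others. Poisson approximation
by successive conditioning, as in Lemma~\ref{LPo}, goes back to Freedman
\cite{Fr} and Serfling \cite{Se}. No result from these papers is assumed.
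\end{remark}

Section~\ref{Sex} illustrates the theorem, and Section~\ref{Sfurther} records
two by-products of the proof.

\section{An example}\label{Sex}

\begin{example}
Let $X$ be standard normal in the plane, so that $\PP(|X|>x)=e^{-x^2/2}$ for
$x\ge0$. With $a_n=\sqrt{2\log n}$ and $b_n=1/a_n$, the left side of \eqref{a}
equals $\exp(-t_n-t_n^2/(4\log n))$, and $t_n=O(\log\log n)$. Thus \eqref{a}
holds, and \eqref{t1} becomes
\[
\sqrt{2\log n}\,M_n^{(2)}-4\log n+\tfrac12\log\log n-\log\log\log n
+\log\bigl(4\sqrt{2\pi}\bigr)\dto V,
\]
the planar case of the result in \cite{MR} and \cite{HK}. The critical $N$ of
Remark~\ref{Ridea} is here of order $\sqrt{\log n}/\log\log n$, so very few of
the $n$ points compete for the diameter.
\end{example}

\section{Proof of Theorem \ref{T1}}\label{Spf}

Put $k:=(d-1)/2$, $\eps:=b_n/a_n$ and $\tau:=k\log(1/\eps)$. Fix
$\lambda\in\mathbb R$, and set
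\begin{equation}\label{par}
r:=\tau-\log\log(1/\eps)-\log c_d-\lambda,\qquad
N:=e^r,\qquad \ell:=2a_n-rb_n.
\end{equation}
Here and below, the dependence on $n$ is mostly suppressed and $n$ is taken
large. Since $\eps\to0$,
\begin{equation}\label{facts}
r\sim\tau\to\infty,\qquad \tau-r\to\infty,\qquad \eps\tau\to0,\qquad
\eps^kN\log N\to ke^{-\lambda}/c_d .
\end{equation}
Let $W_n$ count the pairs $i<j\le n$ with $|X_i-X_j|>\ell$. The left side of
\eqref{t1} is at most $\lambda$ exactly when $W_n=0$. Hence Theorem~\ref{T1} is
a consequence of the next statement, which is Theorem~3.1 of \cite{JJ}.

\begin{theorem}\label{T2}
Under the assumptions of Theorem~\ref{T1},
$W_n\dto\operatorname{Po}(e^{-\lambda})$.
\end{theorem}

We generate the sample in order of decreasing length. Let $S_1<S_2<\cdots$ be
the partial sums of independent exponential variables with mean $1$. Recall
that $(S_i/S_{n+1})_{i\le n}$ is distributed as the increasing order statistics
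of $n$ independent uniform variables on $(0,1)$; see Feller \cite{Fe},
Section~III.3. Let $Q(y):=\inf\{x:\PP(|X|>x)\le y\}$ for $0<y<1$, so that
\begin{equation}\label{Q}
Q(y)>x\iff y<\PP(|X|>x).
\end{equation}
Then $R_i:=Q(S_i/S_{n+1})$, $i\le n$, are distributed as $|X_1|,\ldots,|X_n|$
arranged in decreasing order. Let $U_1,U_2,\ldots$ be uniform on the unit
sphere, independent of each other and of $S:=(S_i)_{i\ge1}$. By spherical
symmetry, and because $W_n$ does not depend on the order of the points, we may
take
\[
W_n=\sum_{1\le i<j\le n}I_{ij},\qquad
I_{ij}:=\mathbf 1\bigl\{|R_iU_i-R_jU_j|>\ell\bigr\}.
\]

By the strong law, $S_i/i\to1$ almost surely as $i\to\infty$. \emph{We fix a
realization of $S$ with this property}, and write $\PP_S$ and $\EE_S$ for
probability and expectation over the directions. Constants, error terms and the
meaning of ``large $n$'' may depend on $S$ and $\lambda$. Define
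\[
p_{ij}:=\EE_SI_{ij},\qquad q_j:=\sum_{i<j}p_{ij},\qquad
\Lambda:=\sum_{j\le n}q_j,
\]
and
\begin{equation}\label{kappa}
\kappa:=\frac{2^{d-2}\Gamma(d/2)}{\sqrt\pi\,\Gamma(k+1)}
=\frac{2c_d}{k\,\Gamma(k+1)}.
\end{equation}
We state three lemmas, deduce the theorem, and then prove the lemmas.

\begin{lemma}\label{LPo}
If $0\le\theta\le1$, then
$\bigl|\EE_S(1-\theta)^{W_n}-e^{-\theta\Lambda}\bigr|
\le\frac12\sum_{j\le n}q_j^2$.
\end{lemma}

\begin{lemma}\label{Lp}
There is a constant $C$ such that, for large $n$,
\begin{equation}\label{bound}
p_{ij}\le C\eps^k\log_+^k\frac{CN}{ij},\qquad 1\le i<j\le n.
\end{equation}
Moreover, if $i<j$ vary with $n$ so that $i\to\infty$ and
$ij/N\to u\in(0,\infty)$, then $j\le n$ for large $n$, and
\begin{equation}\label{limit}
\eps^{-k}p_{ij}\to\kappa\log_+^k(1/u).
\end{equation}
\end{lemma}

\begin{lemma}\label{Lsum}
$\max_{j\le n}q_j\to0$ and $\Lambda\to e^{-\lambda}$.
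\end{lemma}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T1}]
Since $\sum_jq_j^2\le\Lambda\max_jq_j$, Lemmas \ref{LPo} and \ref{Lsum} give,
for almost every $S$,
\begin{equation}\label{pgf}
\EE_S(1-\theta)^{W_n}\to\exp(-\theta e^{-\lambda}),\qquad0\le\theta\le1.
\end{equation}
By bounded convergence, the same holds with $\EE$ in place of $\EE_S$. Thus the
generating function of $W_n$ converges to that of
$\operatorname{Po}(e^{-\lambda})$. The case $\theta=1$ is
$\PP(W_n=0)\to\exp(-e^{-\lambda})$, which gives \eqref{t1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LPo}]
Let $Z_j:=\sum_{i<j}I_{ij}$. By rotational invariance,
$\EE_S(I_{ij}\mid U_i)=\EE_S(I_{ij}\mid U_j)=p_{ij}$, and given $U_j$ the terms
of $Z_j$ are independent. Therefore
\[
\EE_S(Z_j\mid U_1,\ldots,U_{j-1})=q_j,\qquad
\EE_S\binom{Z_j}2=\sum_{h<i<j}p_{hj}p_{ij}\le\frac{q_j^2}2 .
\]
Bonferroni's inequalities (or Taylor's formula in $\theta$) give
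\[
0\le(1-\theta)^{Z_j}-(1-\theta Z_j)\le\binom{Z_j}2 .
\]
Multiply by $(1-\theta)^{Z_1+\cdots+Z_{j-1}}$, which lies in $[0,1]$ and is a
function of $U_1,\ldots,U_{j-1}$, and take expectations. With
$\phi_j:=\EE_S(1-\theta)^{Z_1+\cdots+Z_j}$ and $\phi_0:=1$, we find
\[
0\le\phi_j-(1-\theta q_j)\phi_{j-1}\le q_j^2/2.
\]
The number $e^{-\theta q_j}\phi_{j-1}-(1-\theta q_j)\phi_{j-1}$ also lies in
$[0,q_j^2/2]$. Hence $|\phi_j-e^{-\theta q_j}\phi_{j-1}|\le q_j^2/2$, and
induction on $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lp}]
We first locate the lengths. Let $T_i:=(R_i-a_n)/b_n$ and
$m:=\lfloor e^{\tau-1}\rfloor$. Taking $t_n=-\tau$ in \eqref{a} gives
$e^\tau\le(1+o(1))n$, so $m\le n$. We claim that
\begin{equation}\label{T}
T_i=-\log S_i+o(1)\qquad\text{uniformly in } i\le m.
\end{equation}
Indeed, by \eqref{Q}, \eqref{a} and $S_{n+1}\sim n$,
\[
T_i>t\iff S_i<S_{n+1}\,\PP(|X|>a_n+tb_n)=e^{-t+o(1)},
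\]
where the $o(1)$ is uniform in $|t|\le\tau$ and does not involve $i$. Fix
$0<\delta<1$. For $i\le m$ we have
$\log S_1\le\log S_i\le\log S_m=\tau-1+o(1)$, so for large $n$ both values
$t=-\log S_i\pm\delta$ lie in $[-\tau,\tau]$. Inserting them gives
$|T_i+\log S_i|\le\delta$ for all $i\le m$ and large $n$, which proves
\eqref{T}.

If $j>m$, then \eqref{T} and \eqref{facts} give
\[
R_i+R_j-\ell\le b_n(r+T_1+T_m)=b_n\bigl(r-\tau+O(1)\bigr)<0,
\]
so $p_{ij}=0$ by the triangle inequality.

Now let $i<j\le m$; all estimates will be uniform in this range. We have
$T_i,T_j=O(\tau)$ and $\eps\tau\to0$, so $R_i\sim R_j\sim\ell/2\sim a_n$. Put
$Y:=1+\langle U_i,U_j\rangle$. Since
$|R_iU_i-R_jU_j|^2=(R_i+R_j)^2-2R_iR_jY$, we have $I_{ij}=1$ exactly when
\[
Y<\frac{(R_i+R_j+\ell)(R_i+R_j-\ell)}{2R_iR_j}
=\bigl(2+o(1)\bigr)\,\eps\,(r+T_i+T_j),
\]
and the right side is $O(\eps\tau)=o(1)$. The variable $Y-1$ is distributed as
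a coordinate of $U_1$, so $Y$ has the density
\[
\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma(k)}\bigl(y(2-y)\bigr)^{k-1},\qquad0<y<2.
\]
Integrating, $\PP_S(Y<2y)\sim\kappa y^k$ as $y\downarrow0$. Together with
\eqref{T}, this yields
\begin{equation}\label{pij}
p_{ij}=\bigl(\kappa+o(1)\bigr)\,\eps^k
\Bigl(\log\frac N{S_iS_j}+o(1)\Bigr)_+^k .
\end{equation}
Now \eqref{bound} follows because $\inf_iS_i/i>0$. In the situation of
\eqref{limit} we have $j=O(N)=o(m)$ by \eqref{facts}, so \eqref{pij} applies,
and $S_iS_j\sim ij\sim uN$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lsum}]
The substitution $s=xe^{-y}$ shows that
\begin{equation}\label{gamma}
\int_0^\infty\log_+^k(x/s)\dd s=\Gamma(k+1)\,x,\qquad x>0.
\end{equation}
The integrand decreases in $s$, so by \eqref{bound} and \eqref{facts},
\[
\max_jq_j\le C\eps^k\sum_{i\ge1}\log_+^k(CN/i)\le C^2\Gamma(k+1)\,\eps^kN\to0 .
\]

Next, let $p(s,t):=p_{\lfloor s\rfloor\lfloor t\rfloor}$ if
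$1\le\lfloor s\rfloor<\lfloor t\rfloor\le n$, and $p(s,t):=0$ otherwise.
Substituting $s=N^v$ and $t=uN^{1-v}$, we obtain
\[
\Lambda=\int_1^\infty\!\!\int_0^\infty p(s,t)\dd t\dd s
=\eps^kN\log N\int_0^\infty\!\!\int_0^\infty g_n(u,v)\dd u\dd v,
\]
where $g_n(u,v):=\eps^{-k}p(N^v,uN^{1-v})$. Fix $u>0$. If $0<v<\frac12$, then
$s\to\infty$ and $t/s\to\infty$, so $g_n(u,v)\to\kappa\log_+^k(1/u)$ by
\eqref{limit}. If $v>\frac12$, then eventually $s>t$ and $g_n(u,v)=0$.

To dominate $g_n$, suppose that $g_n(u,v)\ne0$. Then $1\le s<t$, so
$\lfloor s\rfloor\lfloor t\rfloor\ge st/4=uN/4$, and \eqref{bound} gives
$g_n(u,v)\le C\log_+^k(4C/u)$. In particular $u<4C$, whence $N^{2v}<st<4CN$, and
$v<1$ once $N\ge4C$. Thus $g_n$ is bounded by
$C\log_+^k(4C/u)\mathbf 1\{v<1\}$, which is integrable by \eqref{gamma}.
Dominated convergence, with \eqref{facts}, \eqref{gamma} and \eqref{kappa},
now gives
\[
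\Lambda\to\frac{ke^{-\lambda}}{c_d}\cdot\frac12\,\kappa\,\Gamma(k+1)
=e^{-\lambda}.\qedhere
\]
\end{proof}

\section{Further comments}\label{Sfurther}

\subsection{Comparison with independent distances}
It is observed in \cite{JJ}, Section~3, that typically $\EE W_n\to\infty$, so
that $M_n^{(2)}$ does not behave like the maximum of $\binom n2$ independent
copies of $|X_1-X_2|$. In our notation $\EE W_n=\EE\Lambda$. The divergence does
no harm above, because we use only the almost sure limit of $\Lambda$, and the
only quantity averaged over $S$ is the bounded one in \eqref{pgf}. Given the
lengths, the comparison with independent variables is in fact correct:
Lemma~\ref{Lsum} implies that $\prod_{i<j}(1-p_{ij})\to\exp(-e^{-\lambda})$,
which is also the limit of $\PP_S(W_n=0)$.

\subsection{The maximum distance to the origin}
Let $M_n:=\max_{i\le n}|X_i|$. In our construction $(M_n-a_n)/b_n=T_1$, which
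by \eqref{T} converges almost surely to the Gumbel variable $-\log S_1$. Since
the limit in \eqref{pgf} does not depend on $S$, bounded convergence gives
\[
\PP\bigl(M_n\le a_n+xb_n,\ M_n^{(2)}\le\ell\bigr)
=\EE\bigl(\mathbf 1\{T_1\le x\}\,\PP_S(W_n=0)\bigr)
\to\exp\bigl(-e^{-x}-e^{-\lambda}\bigr)
\]
for all real $x$ and $\lambda$. Hence $M_n$ and $M_n^{(2)}$, after
normalization, converge jointly to two independent Gumbel variables. This
asymptotic independence is mentioned in passing in \cite{JJ}, Section~5.2.

\begin{thebibliography}{99}

\bibitem{CFJ}
Cai, T., Fan, J. and Jiang, T. (2013).
Distributions of angles in random packing on spheres.
\emph{J. Mach. Learn. Res.} \textbf{14} 1837--1864.

\bibitem{DFS}
Demichel, Y., Fermin, A.~K. and Soulier, P. (2014).
The diameter of a random elliptical cloud. arXiv:1407.6312.

\bibitem{Fe}
Feller, W. (1971).
\emph{An Introduction to Probability Theory and Its Applications, Vol.~II},
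2nd ed. Wiley, New York.

\bibitem{Fr}
Freedman, D. (1974).
The Poisson approximation for dependent events.
\emph{Ann. Probab.} \textbf{2} 256--269.

\bibitem{HJ}
Henze, N. and Jammalamadaka, S.~R. (2026).
The limit law of the largest interpoint distance in a $d$-dimensional
ellipsoid. arXiv:2606.29036.

\bibitem{HKl}
Henze, N. and Klatt, M. (2026).
Extreme-value asymptotics for smallest enclosing balls of spherically symmetric
samples. arXiv:2611.09726.

\bibitem{HK}
Henze, N. and Klein, T. (1996).
The limit distribution of the largest interpoint distance from a symmetric Kotz
sample. \emph{J. Multivariate Anal.} \textbf{57} 228--239.

\bibitem{JJ}
Jammalamadaka, S.~R. and Janson, S. (2015).
Asymptotic distribution of the maximum interpoint distance in a sample of
random vectors with a spherically symmetric distribution.
\emph{Ann. Appl. Probab.} \textbf{25} 3571--3591. arXiv:1211.0822.

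\bibitem{LWZ}
LePage, R., Woodroofe, M. and Zinn, J. (1981).
Convergence to a stable distribution via order statistics.
\emph{Ann. Probab.} \textbf{9} 624--632.

\bibitem{MR}
Matthews, P.~C. and Rukhin, A.~L. (1993).
Asymptotic distribution of the normal sample range.
\emph{Ann. Appl. Probab.} \textbf{3} 454--466.

\bibitem{MM}
Mayer, M. and Molchanov, I. (2007).
Limit theorems for the diameter of a random sample in the unit ball.
\emph{Extremes} \textbf{10} 129--150.

\bibitem{Se}
Serfling, R.~J. (1975).
A general Poisson approximation theorem.
\emph{Ann. Probab.} \textbf{3} 726--731.

\bibitem{SB}
Silverman, B. and Brown, T. (1978).
Short distances, flat triangles and Poisson limits.
\emph{J. Appl. Probab.} \textbf{15} 815--825.

\end{thebibliography}
\end{document}
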